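\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\rr{\mathbb R}
\def\fg{\mathfrak g}
\def\mcv{\mathcal V}
\def\La{\Lambda}
\def\var{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\title{On Minkowski billiards with flat walls:\\ Euclidean or chaotic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A convex body $T\subset\rr^n$ defines a Minkowski billiard in every convex body $K$, whose orbits are the projections of the characteristics of $\partial(K\times T)$. Each reflection acts on $\partial T$ by exchanging the ends of parallel chords. A.~Glutsyuk proved that these reflections are projective only for ellipsoids. We show that for every other smooth positively curved $T$ they preserve no geometric structure of any finite order: their compositions realize all jets of diffeomorphisms of $\partial T$. We then show that for every such $T$, in every dimension, some convex polytope has a billiard with a horseshoe. In the plane a quadrilateral suffices. Thus A.~Katok's theorem on the vanishing of the entropy of polygonal billiards holds in no smooth positively curved Minkowski plane except the Euclidean one. Finally, we bound the metric entropy of the billiard in any polytope from below by an explicit integral. The bound is positive for generic polytopes whenever $T$ has no center of symmetry. For $n\geq3$ it yields, for every smooth positively curved $T$ other than an ellipsoid, an infinite triangular prism with positive metric entropy.
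\end{abstract}
\tableofcontents

\section{Minkowski billiards and their reflection groups. Introduction and main results}

Let $K,T\subset\rr^n$, $n\geq2$, be convex bodies. Set $\Sigma=\partial T$, $d=n-1$, and let $\vec n(p)$ be the exterior unit normal to $\Sigma$ at $p$. We call $T$ {\it regular} if $\Sigma$ is $C^\infty$-smooth and has positive definite second fundamental form. For regular $T$, $e\in\rr^n\setminus\{0\}$ and $p\in\Sigma$, let $R_e(p)$ be the second point where the line $p+\rr e$ meets $\Sigma$; if the line is tangent, $R_e(p)=p$.

\begin{definition} In the {\it $T$-billiard} in $K$ a particle with momentum $p\in\Sigma$ travels in the direction $\vec n(p)$. When it hits $\partial K$ at a point with exterior normal $e$, its momentum becomes $R_e(p)$. The {\it reflection group} $G$ of a regular body $T$ is the group of diffeomorphisms of $\Sigma$ generated by all the involutions $R_e$.
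\end{definition}

For centrally symmetric $T$ these are the Minkowski billiards of E.~Gutkin and S.~Tabachnikov \cite{gt}. In general they describe the characteristic flow on $\partial(K\times T)$, see \cite{ao}. In this role they link the conjectures of Viterbo and Mahler \cite{ako} and give the counterexample to the former \cite{hko}. If $T$ is an ellipsoid, then after a linear change of coordinates the billiard is Euclidean and $G=O(n)$.

Two known theorems say that $G$ can preserve a particular structure only in the Euclidean case. A.~Glutsyuk \cite{gl} proved this for the projective structure induced by the Gauss map; he and V.~Matveev \cite{gm} later gave a proof for $C^1$-smooth bodies. A theorem of M.~Arnold and S.~Tabachnikov \cite[theorem 3]{art} amounts to the same statement for a smooth volume density. These results do not tell how large $G$ is for other bodies, or how its size affects the dynamics.

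The effect is easiest to isolate when $K$ is a polytope, since flat walls contribute no curvature. Euclidean billiards in polygons have zero topological entropy, by a theorem of A.~Katok \cite{kat}, see also \cite{gh}. N.~B\'edaride \cite{bed} extended this to convex polyhedra in $\rr^3$. In the Minkowski setting, R.~Barinov \cite{bar} proved that every orbit in a polyhedral angle has finitely many reflections. In related settings, G.~Ostrovski and S.~van Strien \cite{os} found a rich orbit structure in piecewise linear Hamiltonian flows of zero-sum games and raised questions on their ergodicity, and M.~Alves and M.~Meiwes \cite{am} proved the existence of polytopes in $\rr^4$ all of whose star-shaped smoothings have Reeb flows of positive topological entropy.

We show that both the rigidity of the reflection group and the absence of chaos in polytopes are lost for {\it every} regular $T$ other than an ellipsoid.

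\subsection{Main results. The reflection group and chaos in polytopes}

\begin{theorem}\label{tjet} Let $T$ be a regular body that is not an ellipsoid, and let $k\in\mathbb N$.

1) Every $k$-jet of a local diffeomorphism of $\Sigma$ is the jet of an element of $G$.

2) Let $n\geq3$. Let $x_1,\dots,x_r$ and $x_1',\dots,x_r'$ be two collections of distinct points of $\Sigma$. If $T$ is centrally symmetric, assume that neither collection contains a pair of antipodal points. Then for any orientation-preserving germs of diffeomorphisms $f_i:(\Sigma,x_i)\to(\Sigma,x_i')$ there is $g\in G$ that has the same $k$-jet as $f_i$ at $x_i$ for all $i$.
\end{theorem}

The restriction on antipodal points is necessary, since the central symmetry of $T$ commutes with $G$.

\begin{definition} A billiard in a polytope {\it has a horseshoe} if it has a hyperbolic periodic orbit with a transversal homoclinic orbit, both reflecting only at interior points of facets.
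\end{definition}

By Smale's theorem \cite[theorem 6.5.5]{kh}, an iterate of such a billiard map contains a full shift. In particular, the topological entropy is positive and there are exponentially many hyperbolic periodic orbits.

\begin{theorem}\label{thorse} Let $T\subset\rr^n$, $n\geq2$, be a regular body. There exists a convex polytope whose $T$-billiard has a horseshoe if and only if $T$ is not an ellipsoid. For $n=2$ the polytope can be taken to be a quadrilateral.
\end{theorem}

The next theorem concerns chaos on sets of positive measure and needs no smoothness. Let $e(q)$ be the exterior unit normal to $\partial K$, and let $dq$, $dp$ be the area elements. Set
$$c(q,p)=\la e(q),\vec n(p)\ra,$$
$$\La(K,T)=\int_{\partial K}\int_{\Sigma}c\log|c|\,dp\,dq,\qquad m(K,T)=\frac12\int_{\partial K}\int_{\Sigma}|c|\,dp\,dq.$$
If $K$ is a polytope, the billiard map is defined almost everywhere on $\{c<0\}$ and preserves the Liouville probability measure $\mu=m^{-1}|c|\,dq\,dp$, see Section \ref{sent}.

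\begin{theorem}\label{tent} Let $T\subset\rr^n$ be an arbitrary convex body.

1) For every convex polytope $K$ the metric entropy of the $T$-billiard map satisfies
\begin{equation}h_\mu\geq\frac{|\La(K,T)|}{m(K,T)}.\label{hbound}\end{equation}

2) If $T$ has no center of symmetry, then the convex bodies $K$ with $\La(K,T)\neq0$ form an open dense set in the Hausdorff metric. Hence $h_\mu>0$ for an open dense set of convex polytopes.
\end{theorem}

\begin{example} Let $K=T$ be a regular simplex. Then $c$ takes the values $1$ and $-1/n$, and the right-hand side of (\ref{hbound}) equals $\log n$. This is the largest possible growth rate of the number of itineraries in a table with $n+1$ facets.
\end{example}

\begin{corollary}\label{cprism} Let $n\geq3$, and let $T$ be a regular body that is not an ellipsoid. There is a triangle $\Delta$ in a two-dimensional subspace $\Pi$ such that the $T$-billiard in the prism $\Delta\times\Pi^\perp$, taken modulo translations along $\Pi^\perp$, has positive entropy with respect to the Liouville measure.
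\end{corollary}

\begin{remark} For centrally symmetric $T$ one has $\La\equiv0$, while Theorem \ref{thorse} and Corollary \ref{cprism} still apply. We do not know whether every such $T$, other than an ellipsoid, admits a {\it bounded} polytope with $h_\mu>0$.
\end{remark}

\subsection{Applications to Finsler billiards}

A {\it $k$-frame} at $x\in\Sigma$ is the $k$-jet of a germ of diffeomorphism $(\rr^d,0)\to(\Sigma,x)$. By a {\it geometric structure} we mean a non-constant function on the manifold of $k$-frames, for some $k$. Volume densities, Riemannian or conformal metrics, and affine or projective connections all define such functions.

\begin{corollary}\label{cfin} Let $M$ be a Finsler manifold whose unit balls are regular and centrally symmetric. Suppose that at each point the Finsler reflections in all hyperplanes preserve a common geometric structure on the unit sphere. Then $M$ is Riemannian. If, in addition, $M$ is a domain in $\rr^n$ and its geodesics are straight lines, then it has constant curvature.
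\end{corollary}

\begin{proof} The Legendre transform conjugates the Finsler reflections at a point to the maps $R_e$ of the dual unit ball $T$, see \cite{gt}. If $T$ were not an ellipsoid, then $G$ would be transitive on $k$-frames, by Theorem \ref{tjet}. The last statement is the Beltrami Theorem.
\end{proof}

For the standard projective structure on the sphere of directions this was proved in \cite[subsection 1.2]{gl}.

\section{Vector fields generated by reflections}

In Sections 2--5 the body $T$ is regular. Let $\rho$ be a smooth defining function of $T$ with positive definite Hessian. Then $R_e(p)=p+se$, where $s$ is the root of the equation $\int_0^1d\rho(p+tse)e\,dt=0$. The left-hand side has positive derivative in $s$, so $R_e(p)$ is smooth in $(e,p)$.

For $w\in\rr^n$ consider the vector field on $\Sigma$
$$X_{e,w}=\frac{d}{dt}\Big|_{t=0}R_{e+tw}\circ R_e.$$
If $x=R_e(x)+se$, then
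\begin{equation}X_{e,w}(x)\in sw+\rr e.\label{xew}\end{equation}
In particular, these fields span every tangent space of $\Sigma$. Let $\mcv$ be the linear span of the fields $g_*X_{e,w}$, $g\in G$, and let $\fg$ be its closure in the $C^\infty$ topology. The space $\fg$ is $G$-invariant. It is a Lie algebra, because $[X_{e,w},Y]=-\frac d{dt}|_{t=0}(R_{e+tw}R_e)_*Y$.

We say that a space of vector fields is {\it full} at the points $x_1,\dots,x_r$ if for every $k$ its elements have arbitrary collections of $k$-jets at these points. The next proposition is the usual orbit argument of control theory \cite{sus}.

\begin{proposition}\label{popen} If $\fg$ is full at $x_1,\dots,x_r$, then the $G$-orbit of every collection of $k$-frames at these points is open.
\end{proposition}

\begin{proof} The spaces $\mcv$ and $\fg$ have the same images in the finite-dimensional spaces of jets. Choose fields $(g_j)_*X_{e_j,w_j}$ whose collections of $k$-jets form a basis. Applying the products $\prod_jg_jR_{e_j+t_jw_j}R_{e_j}g_j^{-1}$ to the given frames we get a map that is a local diffeomorphism at $t=0$.
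\end{proof}

The group $G$ is transitive on $\Sigma$, since $R_{y-x}(x)=y$. So if $\fg$ is full at one point, then it is full at every point, and all orbits of $k$-frames are open. The manifold of $k$-frames has two components, which $R_e$ exchanges. Thus {\it Statement 1) of Theorem \ref{tjet} follows once $\fg$ is full at one point.}

\section{Proof of Theorem \ref{tjet} in two dimensions}

The main step is the following lemma, in which the parameter on the curve is arbitrary.

\begin{lemma}\label{lmob} Let $\gamma(t)$ be a germ of smooth planar curve with non-zero curvature. Suppose that for all directions $e$ close to the tangent one the involution $R_e$ is fractional-linear in $t$. Then $\gamma$ is a germ of conic.
\end{lemma}

\begin{proof} Set $F_\theta(t)=\la(\cos\theta,\sin\theta),\gamma(t)\ra$, where $\theta=0$ corresponds to the normal at the base point. The function $F_\theta$ is invariant under a fractional-linear involution that fixes its critical point. Write this involution as $g_\theta\circ(-\mathrm{id})\circ g_\theta^{-1}$, where $g_\theta(s)$ is a smooth family of fractional-linear maps and $g_\theta(0)$ is the critical point. Then $f(\theta,s)=F_\theta(g_\theta(s))$ is even in $s$.

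Dots and primes will denote derivatives in $\theta$ and $s$. One has $\dot g=Wg'$, where $W$ is a polynomial in $s$ of degree at most two. Rescaling $s$ by a suitable function of $\theta$ removes its linear term:
$$W=a(\theta)+b(\theta)s^2.$$
The critical point moves with non-zero speed, so we may assume that $a>0$.

The identity $\ddot F=-F$ becomes $(\partial_\theta-W\partial_s)^2f=-f$. Its odd and even parts are
$$\dot Wf'+2W\dot f'=0,\qquad \ddot f+W(Wf')'+f=0.$$
The first equation gives $f'=\phi(s)W^{-1/2}$, where $\phi$ does not depend on $\theta$ and is non-zero for small $s>0$. Differentiate the second equation in $s$, substitute this expression and set $\psi=\phi'/\phi$. The result is
\begin{equation}\psi'+\psi^2+2\frac{W'}W\psi+\frac{W''}{2W}+\frac{W'^2+4}{4W^2}-\frac{\ddot W}{2W^3}+\frac{3\dot W^2}{4W^4}=0.\label{ric}\end{equation}

\begin{claim} The ratio $\kappa=b/a$ does not depend on $\theta$.\end{claim}

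Suppose it does. Subtracting the equations (\ref{ric}) for two values of $\theta$ with different $\kappa$, we find that $\psi$ is a rational function. Hence (\ref{ric}) holds for complex $s$. Choose $\theta$ such that $\kappa\neq0$, $\dot\kappa\neq0$, and the roots of $W$ are not poles of $\psi$. At these roots $\dot W=a\dot\kappa s^2\neq0$. So the last term in (\ref{ric}) has a pole of order four there, and no other term does. This contradiction proves the claim.

\medskip

By the claim, $g_\theta$ is $g_0$ composed with the flow of $(1+\kappa s^2)\partial_s$ for the time $A=\int_0^\theta a$. Parametrize $\gamma$ by the time $\tau$ of this flow. Then our involutions are $\tau\mapsto2A-\tau$, and therefore $\gamma(A+\tau)-\gamma(A-\tau)$ is parallel to $\gamma'(A)$ for all small $A$, $\tau$. Thus the derivatives $\gamma'''$ and $\gamma^{(5)}$ in $\tau$ are parallel to $\gamma'$. If $\gamma'''=\lambda\gamma'$, then $\gamma^{(5)}=(\lambda''+\lambda^2)\gamma'+2\lambda'\gamma''$. So $\lambda$ is constant, and $\gamma$ is a conic.
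\end{proof}

\begin{proof}[Proof of Theorem \ref{tjet} for $n=2$] Let $\mathcal O$ be the set of finite orders of vanishing of elements of $\fg$ at a point of $\Sigma$. It does not depend on the point and contains $0$. Taking brackets with a non-vanishing field shows that with each $j\geq1$ it contains $j-1$. If $3\in\mathcal O$, then the relation $[t^2\partial_t,t^j\partial_t]=(j-2)t^{j+1}\partial_t$ shows that $\mathcal O$ contains all orders, and $\fg$ is full.

Otherwise $\mathcal O=\{0,\dots,r-1\}$ with $r\leq3$. On a small arc choose $r$ elements of $\fg$ with independent $(r-1)$-jets. They are a fundamental system of solutions of a linear differential equation of order $r$. Every element of $\fg$ satisfies this equation, since at each point its $r$-jet is determined by its $(r-1)$-jet. So the restriction of $\fg$ to the arc is a transitive Lie algebra of dimension $r$. By Lie's classification \cite[chapter 2]{olv}, in some local coordinate it is spanned by $\partial_t,\dots,t^{r-1}\partial_t$. A local diffeomorphism preserving such an algebra is fractional-linear. By Lemma \ref{lmob}, the curve $\Sigma$ is a conic near each of its points. Hence it is an ellipse, which was excluded.
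\end{proof}

\section{Proof of Theorem \ref{tjet} in higher dimensions}

\subsection{Plan of the proof}

Let $d\geq2$. Near a point $p\in\Sigma$ choose affine coordinates $(x,z)\in\rr^d\times\rr$ in which $\Sigma$ is the graph
$$z=h(x)=\tfrac12|x|^2+\tfrac16C(x,x,x)+O(|x|^4),$$
with $C$ a symmetric trace-free trilinear form. This is the Pick cubic form. By the theorem of Maschke, Pick and Berwald \cite[section II.4]{ns}, a connected non-degenerate hypersurface on which it vanishes identically is a quadric. So we can fix $p$ with $C\neq0$. Then
$$\chi(e)=C(e,e,e),\qquad e\in S^{d-1},$$
is a non-zero spherical harmonic of degree three. In particular, it is not the restriction of a linear function.

We use the {\it tangent reflections} $R_e$, $e\in T_p\Sigma=\rr^d$. Each of them fixes $p$, and its differential at $p$ is the orthogonal reflection $\sigma_e$ along $e$. In Subsection 4.2 we show that they produce all 1-jets of vector fields at $p$, then all 2-jets, and then all jets. Generating all jets from those of low order is also the method used for Finsler holonomy in \cite{hmm}. In Subsection 4.3 we pass to several points.

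\subsection{Jets at one point}

Let $\nu$ be the unit vector of the $z$-axis and let $|e|=1$. Rotate the coordinates so that $e$ is the first basis vector; repeated indices $a,b$ are summed from $2$ to $d$. In the chart $x$ the map $R_{e+t\nu}$ changes only the first coordinate, $x_1\mapsto y_1$. The chord has slope $t$, so
$$\frac{x_1+y_1}2(1+C_{11a}x_a)+\frac{C_{111}}6(x_1^2+x_1y_1+y_1^2)+\frac12C_{1ab}x_ax_b+\dots=t,$$
where the omitted terms have order at least three. Solving for $y_1$ at $t=0$, and differentiating in $t$, we get
\begin{equation}R_e(x)=\sigma_ex+q_e(x)+O(|x|^3),\qquad q_e=-\big(\tfrac13C_{111}x_1^2+C_{1ab}x_ax_b\big)\partial_1,\label{qe}\end{equation}
\begin{equation}X_{e,\nu}(x)=2e-2L_ex+O(|x|^2),\qquad L_ex=\big(C(e,e,x)-\tfrac23\chi(e)\la e,x\ra\big)e.\label{le}\end{equation}

\begin{lemma}\label{lone} Let $\mcv_p$ be the span of the fields $g_*X_{e,w}$, where $e\in T_p\Sigma$, $w\in\rr^n$, and $g$ is a product of tangent reflections. Then every 1-jet of vector field at $p$ is the jet of an element of $\mcv_p$.
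\end{lemma}

\begin{proof} All values at $p$ occur, by (\ref{le}). Let $\mathfrak l\subset\mathfrak{gl}(d)$ consist of the linear parts of those elements of $\mcv_p$ that vanish at $p$. This subspace is invariant under conjugation by $O(d)$. It contains $\mathfrak{so}(d)$, which comes from the fields $X_{e,w}$ with $w\in T_p\Sigma$. The quotient $\mathfrak{gl}(d)/\mathfrak{so}(d)$ is the sum of two non-isomorphic irreducible $O(d)$-modules, the scalar and the trace-free symmetric matrices. So it is enough to exclude the two cases below.

By (\ref{le}), a relation $\sum a_je_j=0$ between unit vectors implies $\sum a_jL_{e_j}\in\mathfrak l$. Hence, {\it if a linear functional $\lambda$ vanishes on $\mathfrak l$, then $e\mapsto\lambda(L_e)$ is the restriction of a linear function.}

Case 1): $\mathfrak l\subset\mathfrak{sl}(d)$. Then $\operatorname{tr}L_e=\chi(e)/3$ is linear, a contradiction.

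Case 2): $\mathfrak l\subset\mathfrak{so}(d)\oplus\rr\,\mathrm{Id}$. For orthonormal $u$, $v$ set $\zeta=u+iv$ and $\lambda(L)=\la L\zeta,\zeta\ra$, with the complex-bilinear scalar product. This functional vanishes on $\mathfrak l$. On the circle $e=u\cos\theta+v\sin\theta$ one has
$$\lambda(L_e)=\tfrac13\exp(2i\theta)\Big(\chi+i\frac{d\chi}{d\theta}\Big).$$
A linear function has no fifth Fourier harmonic, so $\chi$ has no third one. Thus $d^2\chi/d\theta^2=-\chi$ on every great circle. Then the spherical Laplacian of $\chi$ is $-(d-1)\chi$, whereas for a harmonic of degree three it is $-3(d+1)\chi$. This is again a contradiction.
\end{proof}

\begin{lemma}\label{lfull} The algebra $\fg$ is full at $p$.
\end{lemma}

\begin{proof} Let $W_j$ be the space of homogeneous polynomial vector fields of degree $j$. Let $\fg_j\subset W_j$ consist of the terms of degree $j$ of those elements of $\fg$ that are $O(|x|^j)$. We have to show that $\fg_j=W_j$. This holds for $j=0,1$ by Lemma \ref{lone}. Since $[\fg_i,\fg_j]\subset\fg_{i+j-1}$, each $\fg_j$ is a $\mathfrak{gl}(d)$-submodule.

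For $j\geq2$ the module $W_j$ is the sum of two non-isomorphic irreducible submodules: the divergence-free fields and the {\it radial} fields, which are the polynomial multiples of $E=\sum x_i\partial_i$. So $\fg_j=W_j$ as soon as $\fg_j$ lies in neither of them.

Take $Y=E-\Gamma+O(|x|^3)\in\fg$, with $\Gamma\in W_2$. By (\ref{qe}), the field $(R_e)_*Y-Y$ is $O(|x|^2)$, and its quadratic term is
$$Q_e=q_e+\Gamma-(\sigma_e)_*\Gamma\in\fg_2.$$
Let $\ell=\operatorname{div}\Gamma$, a linear function. Then
$$\operatorname{div}Q_e=\big(2\ell(e)-\tfrac23\chi(e)\big)\la e,x\ra,$$
which is non-zero for some $e$.

Suppose that all the $Q_e$ are radial. For $x\perp e$ one has $Q_e(x)=\big(2\la\Gamma(x),e\ra-C(e,x,x)\big)e$, and this vector must vanish. Hence $\Gamma$ differs from $\frac12\sum C_{ijk}x_jx_k\partial_i$ by a radial field. Substituting, we find that $Q_e$ differs by a radial field from
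$$\tfrac23C_{111}x_1^2\partial_1+2x_1C_{1ab}x_b\partial_a.$$
This field is radial only if $C_{1ab}=\frac13C_{111}\delta_{ab}$. As $C$ is trace-free, this gives $\chi(e)=C_{111}=0$ for every $e$, a contradiction. Therefore $\fg_2=W_2$.

Finally, if $\fg_j=W_j$ with $j\geq2$, then $\fg_{j+1}$ contains $[x_1^2\partial_2,x_2^j\partial_2]=jx_1^2x_2^{j-1}\partial_2$, which is neither divergence-free nor radial. So $\fg_{j+1}=W_{j+1}$.
\end{proof}

This proves Statement 1) of Theorem \ref{tjet}.

\subsection{Jets at several points}

Let $x\neq y$ be points of $\Sigma$, not antipodal if $T$ is centrally symmetric.

\begin{claim} There is $Z\in\fg$ with $Z(y)=0$ and $Z(x)\neq0$.\end{claim}

\begin{proof} Suppose not. For independent $e,w\in T_y\Sigma$ the field $X_{e,w}$ vanishes at $y$, hence at $x$. By (\ref{xew}) this gives $R_e(x)=x$, that is, $e\in T_x\Sigma$. So $x=\iota(y)$, where $\iota$ is the involution exchanging points with opposite normals.

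Our assumption is $G$-invariant. Applying $R_{y'-y}$ to the pair $(x,y)$, we get
$$\iota(y')=x+\lambda(y')(y'-y)\quad\text{for all } y'\neq y,$$
with a smooth function $\lambda$. The differential of $\iota$ at $y'$ takes values in $T_{y'}\Sigma$, to which $y'-y$ is transversal. So $\lambda$ is constant. Then $\iota$ is a homothety or a translation that preserves $\Sigma$ and is not the identity. It is therefore a central symmetry, and $x$, $y$ are antipodal, a contradiction.
\end{proof}

\begin{claim} For every $k$ the space $I_y^k$ of elements of $\fg$ with zero $k$-jet at $y$ is full at $x$.\end{claim}

\begin{proof} Let $N$ be the space of linear functionals of finite jets at $x$ that vanish on $I_y^k$. Since $\fg$ is full at $x$ and $I^k_y$ has finite codimension in $\fg$, the space $N$ is finite-dimensional. As $Z(y)=0$, one has $[Z,I_y^k]\subset I_y^k$. So $N$ is invariant under composition with $[Z,\cdot\,]$. In coordinates near $x$ in which $Z=\partial_1$, this operation raises the order of every non-zero functional by one. Hence $N=0$.
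\end{proof}

Let $S$ be a finite set of points $y$ as above, and let $I^k_S=\bigcap_{y\in S}I^k_y$. One has $[I_S^{k+1},I_{y}^{k+1}]\subset I^k_{S\cup\{y\}}$, and every jet at $x$ is the jet of a bracket $[\partial_1,Y]$. By induction on the size of $S$, all the spaces $I_S^k$ are full at $x$. So $\fg$ is full at every collection of points allowed in Statement 2). These collections form a connected set: the complement in $\Sigma^r$ of finitely many closed submanifolds of codimension $d\geq2$. By Proposition \ref{popen}, all collections of positively oriented frames over them lie in one orbit. Theorem \ref{tjet} is proved.

\section{Proof of Theorem \ref{thorse}}

\subsection{Plan of the proof}

Consider a closed polygonal line with vertices $q_i$, $i\in\mathbb Z/N$. Let $p_i\in\Sigma$ be the point whose normal is directed along $q_{i+1}-q_i$, and set $e_i=p_{i-1}-p_i$. We call the polygon {\it admissible} if
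\begin{equation}\la e_i,q_j-q_i\ra<0\quad\text{for all } j\neq i.\label{adm}\end{equation}
This is an open condition. An admissible polygon is a periodic orbit in the polytope $K_0$ cut out of a large cube by the half-spaces $\la e_i,q-q_i\ra\leq0$, and it reflects at interior points of facets. Its {\it holonomy} is the differential
$$A=D_{p_0}(R_{e_N}\circ\dots\circ R_{e_1}):T_{p_0}\Sigma\to T_{p_0}\Sigma.$$

Every strictly convex planar polygon is admissible. Indeed, $p_i$ is the unique maximum point of $\la\cdot,q_{i+1}-q_i\ra$ on $T$. This gives (\ref{adm}) for $j=i\pm1$, and the other vertices lie in the angle at $q_i$.

We first show that $A$ determines the multipliers of the orbit. Next we find an admissible polygon with hyperbolic holonomy. Theorem \ref{tjet} alone does not give this, because an arbitrary sequence of reflections need not occur in a convex table. Finally, we add one facet that sends an unstable orbit to a stable one.

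\subsection{The linearized return map}

Let $q_0=0$ and $H=e_0^\perp$. Describe a reflection in $H$ near $q_0$ by $(x,y)\in H\times H$, where $x$ is the point of reflection and $y$ is the orthogonal projection of $p-p_0$ to $H$. The incoming and the outgoing momenta $p$ give the same $y$. Let $F$ be the return map along the orbit.

\begin{proposition}\label{plin} One has
\begin{equation}D_0F(x,y)=\big(B(x+Sy),\,(B^{t})^{-1}y\big),\label{df}\end{equation}
where $S$ is symmetric and positive definite and $(B^t)^{-1}$ is conjugate to $A$.
\end{proposition}

\begin{proof} Consider one flight, of length $\ell$ and direction $v=\vec n(p)$, from a wall $H$ to a wall $H'$. Let $\pi$, $\pi'$ be the linear projections along $v$ to the directions of these walls, and let $B=\pi'|_H$. Then $\delta x'=B(\delta x+\ell\pi\delta v)$. Since $\delta p\perp v$, one has $\la\delta y',B\xi\ra=\la\delta y,\xi\ra$ for $\xi\in H$. The operator $S:\delta y\mapsto\ell\pi\delta v$ represents $\ell$ times the second fundamental form of $\Sigma$. So each flight has the form (\ref{df}). A composition of such maps has the same form, with $S=S_1+B_1^{-1}S_2(B_1^t)^{-1}$. The walls are flat, so the second component of $F$ is $R_{e_N}\circ\dots\circ R_{e_1}$ written in the chart $y$.
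\end{proof}

Thus the orbit is hyperbolic exactly when $A$ has no eigenvalue of modulus one. If $T$ is an ellipsoid, then $A$ is conjugate to an orthogonal map. The same computation applies to every periodic orbit in a polytope, so there is no horseshoe in this case. From now on $T$ is not an ellipsoid.

\subsection{Existence of a hyperbolic orbit}

\begin{lemma}\label{lhyp} There is an admissible polygon with hyperbolic holonomy. For $n=2$ it can be taken to be a triangle.
\end{lemma}

\begin{proof}[Proof for $n=2$] Let $\phi(x,y)=\log|D_xR_{y-x}|$, computed in arc length. This is a smooth function on $\Sigma\times\Sigma$ that vanishes on the diagonal. If the normals at $x,y,z$ positively span the plane, then they direct the sides of a triangle, for which
$$\log|A|=\phi(x,y)+\phi(y,z)+\phi(z,x).$$
Suppose that this sum always vanishes. Such triples form an open set, and every pair $x,y$ with independent normals is part of one. Hence $\partial_x\partial_y\phi\equiv0$, and $\phi(x,y)=u(x)-u(y)$ for a smooth function $u$. Then $G$ preserves the length element multiplied by $\exp u$. This contradicts Theorem \ref{tjet}.
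\end{proof}

\begin{proof}[Proof for $n\geq3$] Let $p$ be the point chosen in Section 4. For $x\in\Sigma$ and non-zero vectors $f_1,\dots,f_l$ set $g_j=R_{f_j}\circ\dots\circ R_{f_1}$, and consider the map
\begin{equation}(f_1,\dots,f_l)\mapsto\big(g_l(x),D_xg_l\big).\label{word}\end{equation}
Varying $f_j$ in the direction $w$ changes $g_l$, to first order, by right composition with the flow of $(g_j^{-1})_*X_{f_j,w}$. So (\ref{word}) is a submersion if and only if the 1-jets at $x$ of these fields span all 1-jets. For $x$ near $p$ write these jets, with $w$ running over a basis, as the columns of a matrix $M$. Set $\mathcal D(x;f_1,\dots,f_l)=\det MM^t$. It is a smooth function.

\begin{claim}\label{cflat} There is $l$ such that $\mathcal D$ has non-zero Taylor series at every point of the set $P=\{p\}\times(T_p\Sigma\setminus\{0\})^l$.\end{claim}

Indeed, if $g=R_{u_1}\circ\dots\circ R_{u_r}$, then the sequence $u_1,\dots,u_r,e,e,u_r,\dots,u_1$ has trivial product and contributes the fields $g_*X_{e,w}$. By Lemma \ref{lone}, a concatenation of finitely many such sequences gives a point of $P$ where $\mathcal D\neq0$. The restriction $\mathcal D|_P$ depends only on a finite jet of $\Sigma$ at $p$. Replacing $h$ by its Taylor polynomial, we see that $\mathcal D|_P$ is real analytic. Since $d\geq2$, the set $P$ is connected, and the claim follows.

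\medskip

Fix $N\geq\max(l+3,n+1)$. Let $U$ be the set of all $(p_0;f_1,\dots,f_l)$ that come from admissible $N$-gons, with $f_j$ any non-zero multiple of $e_j$. This set is open, since the directions of the first $l+1$ edges can be varied freely. Fix a plane containing the direction $\vec n(p)$. In it take strictly convex $N$-gons whose first $l+1$ edges have directions tending to $\vec n(p)$. The points $p_0,\dots,p_l$ lie on one smooth curve, the preimage of a great circle under the Gauss map, and tend to $p$. So the closure of $U$ contains the point $(p;e,\dots,e)\in P$, where $e$ is tangent to this curve. By Claim \ref{cflat}, the function $\mathcal D$ does not vanish identically on $U$.

Choose an admissible polygon with $\mathcal D\neq0$. After a small perturbation its edges span $\rr^n$. Now vary $f_1,\dots,f_l$, keeping $p_0$ and $p_l,\dots,p_{N-1}$ fixed. As (\ref{word}) is a submersion, the differential $D_{p_0}g_l$ takes all nearby values, and hence so does $A$. Choose a hyperbolic value. Since the vectors $\vec n(p_i)$ span $\rr^n$, a small change of the edge lengths closes the polygon again, and it remains admissible.
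\end{proof}

\subsection{A homoclinic orbit created by one more facet}

Take the orbit given by Lemma \ref{lhyp}. By (\ref{df}), the stable and unstable subspaces $E^s$, $E^u$ of $D_0F$ have dimension $d$. Along an orbit of $D_0F$ one has
$$\la x_{k+1},y_{k+1}\ra-\la x_k,y_k\ra=\la Sy_k,y_k\ra.$$
Summing over $k\geq0$ or over $k<0$, we see that a vector in $E^s$ or in $E^u$ with $x_0=0$ is zero. So both subspaces are graphs over the $x$-space.

Fix $x_0\neq0$. Let $(x_0,y^s)\in E^s$ and $(x_0,y^u)\in E^u$, and set $f=y^u-y^s\neq0$. Let $(x_k,y_k)$ be the orbit of $(x_0,y^s)$ for $k\geq0$ and the orbit of $(x_0,y^u)$ for $k<0$. This sequence decays exponentially in both directions. The next claim is what will keep the table convex.

\begin{claim}\label{cconv} There is $\delta>0$ such that $\la f,x_0\ra\geq\delta$ and $\la f,x_0-x_j\ra\geq\delta$ for all $j\neq0$.\end{claim}

\begin{proof} One has $Sy_k=B^{-1}x_{k+1}-x_k$ for all $k$. The difference $(B^t)^{-1}y_{k-1}-y_k$ equals $f$ for $k=0$ and vanishes otherwise. Summation by parts gives
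$$\sum_k\la y_k,Sy_{k+j}\ra=\la f,x_j\ra.$$
The sequence $y_k$ is non-zero and decays, so it is not periodic. Therefore $\la f,x_0\ra>0$, and for $j\neq0$
$$\la f,x_0-x_j\ra=\frac12\sum_k\la S(y_k-y_{k+j}),y_k-y_{k+j}\ra>0.$$
It remains to note that $x_j\to0$ as $|j|\to\infty$.
\end{proof}

The local stable and unstable manifolds of $F$ are also graphs over the $x$-space. The outgoing lines of the stable one foliate a neighborhood of $0$ in $\rr^n$, and so do the incoming lines of the unstable one. Let $p^s(q)$ and $p^u(q)$ be the momenta of these lines through a point $q$. For small $\var>0$ set
$$q_\var=\var x_0-\var^3e_0,\qquad e_\var=p^u(q_\var)-p^s(q_\var),\qquad K=K_0\cap\{\la e_\var,q-q_\var\ra\leq0\}.$$
As $\var\to0$, one has $e_\var\to e_0$, and the projection of $e_\var$ to $H$ is $\var f+o(\var)$.

By construction, the reflection in the new wall $H_\var=q_\var+e_\var^\perp$ sends the unstable line through $q_\var$ to the stable one. Continue the first line backwards and the second forwards by reflections in the old walls. We get an infinite polygonal line that is asymptotic to the periodic orbit in both directions. Let us check that it is an orbit in $K$.

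Its vertices on $H$ are $x_j(\var)=\var x_j+o(\var)$, $j\neq0$. The remainder is uniform in $j$, by exponential decay on the local invariant manifolds. By Claim \ref{cconv},
$$\la e_\var,x_j(\var)-q_\var\ra\leq-\delta\var^2+o(\var^2)<0,$$
and the same holds with $0$ in place of $x_j(\var)$. The point $q_\var$ lies strictly on the inner side of $H$. The remaining inequalities between vertices and walls follow from (\ref{adm}) by continuity. So each vertex of the infinite line, and of the periodic orbit, is an interior point of its facet of $K$. Since $K$ is convex, both are billiard orbits in $K$.

In the coordinates $(x,y)$ on incoming and outgoing lines, the reflection in $H_\var$ tends to the identity in the $C^1$ topology. Hence the tangent spaces to the stable manifold and to the reflected unstable manifold at our homoclinic point tend to $E^s$ and $E^u$. They are transversal for small $\var$.

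For $n=2$ the vectors $e_0,e_1,e_2$ are pairwise independent and sum to zero. So $K_0$ is a triangle and $K$ is a quadrilateral. Theorem \ref{thorse} is proved.

\begin{remark} The homoclinic orbit visits the new facet, and the periodic orbit does not. So the orbits that shadow their concatenations have exponentially many itineraries. The entropy is thus positive also in the symbolic sense used in \cite{kat,bed}.
\end{remark}

\section{Proof of Theorem \ref{tent} and Corollary \ref{cprism}}\label{sent}

\subsection{Proof of the entropy bound}

Let $K$ be a polytope. Equip the sets $M_\pm=\{\pm c>0\}\subset\partial K\times\Sigma$ with the measure $|c|\,dq\,dp$. For fixed $p$, the measure $|c|\,dq$ is the area of the projection along $\vec n(p)$. So the free flight $M_-\to M_+$ preserves measure. For $q$ in a fixed facet with normal $e$, the measure $|c|\,dp$ is the area of the projection along $e$. Almost every line parallel to $e$ that meets $T$ crosses $\Sigma$ transversally at two points of differentiability. So the reflection $M_+\to M_-$ is defined almost everywhere and preserves measure. Both sets have mass $m=m(K,T)$. The billiard map $\mathcal F:M_-\to M_-$ is the composition of these two maps.

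Let $z^+\in M_+$ be the end of the flight starting at $z\in M_-$. The reflection at $z^+$ multiplies the cross-section of a parallel beam by
$$J(z)=\frac{|c(\mathcal Fz)|}{c(z^+)}.$$
The function $c\log|c|$ is bounded, so $\log J$ is integrable, and
\begin{equation}\int\log J\,d\mu=\frac1m\Big(\int_{M_-}|c|\log|c|\,dq\,dp-\int_{M_+}c\log c\,dq\,dp\Big)=-\frac{\La}m.\label{logj}\end{equation}

We turn this into entropy by the idea behind Rokhlin's formula. Let $(q_j,p_j)=\mathcal F^j(z)$, and let $\mathcal P_k$ be the partition of $M_-$ according to the facets containing $q_0,\dots,q_k$. On an element of $\mathcal P_k$, each of the momenta $p_0$, $p_k$ determines all of $p_0,\dots,p_k$. The orbits that share these facets and momenta with $z$ form a parallel beam. Its initial and final cross-sections satisfy
$$\beta_k(z)=\beta_0(z)\prod_{j=0}^{k-1}J(\mathcal F^jz).$$

Let $s(p)$ be the area of the projection of $K$ along $\vec n(p)$. The element of $\mathcal P_k$ containing $z$ has conditional probability $\beta_0/s(p_0)$ given $p_0$, and $\beta_k/s(p_k)$ given $p_k$. The variables $p_0$ and $p_k$ have the same distribution. By (\ref{logj}), the conditional entropies therefore satisfy
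$$H_\mu(\mathcal P_k\,|\,p_0)-H_\mu(\mathcal P_k\,|\,p_k)=\int\log\frac{\beta_k}{\beta_0}\,d\mu=-k\frac\La m.$$
Both terms on the left lie between $0$ and $H_\mu(\mathcal P_k)$. Hence $H_\mu(\mathcal P_k)\geq k|\La|/m$ for every $k$, which proves (\ref{hbound}).

\subsection{Proof that the bound is generically positive}

Let $S_K$, $S_T$ be the surface area measures on $S^{n-1}$, and let $\psi(t)=t\log|t|$. Then
$$\La(K,T)=\iint\psi(\la u,v\ra)\,dS_K(u)\,dS_T(v).$$
The facts on surface area measures and spherical harmonics used below can be found in \cite{sch}. The measure $S_K$ depends weakly continuously on $K$. So $\La$ is continuous, and the set $\{\La\neq0\}$ is open.

By the Funk--Hecke theorem, the integral operator with kernel $\psi(\la u,v\ra)$ multiplies the spherical harmonics of degree $k$ by a number $\lambda_k$.

\begin{claim} One has $\lambda_k\neq0$ for every odd $k\geq3$.\end{claim}

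\begin{proof} By the Rodrigues formula, $\lambda_k$ is a non-zero multiple of $I'(1)$, where
$$I(\alpha)=\int_0^1t^\alpha\frac{d^k}{dt^k}(1-t^2)^{k+\frac{n-3}2}dt.$$
Integration by parts for $\alpha>k$, followed by analytic continuation, gives
$$I(\alpha)=-\frac12\,\alpha(\alpha-1)\cdots(\alpha-k+1)\,\frac{\Gamma\big(\frac{\alpha-k+1}2\big)\,\Gamma\big(k+\frac{n-1}2\big)}{\Gamma\big(\frac{\alpha+k+n}2\big)}.$$
As $k$ is odd, the last fraction is finite and non-zero at $\alpha=1$. So $I$ has a simple zero there.
\end{proof}

Let $T$ have no center of symmetry. By the uniqueness in Minkowski's theorem, $S_T$ is not even. It annihilates linear functions, so $\int Y\,dS_T\neq0$ for some spherical harmonic $Y$ of odd degree $k\geq3$. Let $K$ be a regular body. For small $t$ the measure $S_K+tY\,du$ has positive density and annihilates linear functions. By Minkowski's theorem it is the surface area measure of a convex body $K_t$, and after translations $K_t\to K$ as $t\to0$. One has
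$$\La(K_t,T)=\La(K,T)+t\lambda_k\int Y\,dS_T,$$
which vanishes for at most one $t$. Regular bodies are dense, so the open set $\{\La\neq0\}$ is dense. Polytopes are dense too, so it meets them in a relatively open dense set. Theorem \ref{tent} is proved.

\subsection{Proof of Corollary \ref{cprism}}

The false centre theorem \cite{apr} says that a convex body in $\rr^n$, $n\geq3$, is an ellipsoid if all its two-dimensional sections through some interior point, which is not a center of the body, are centrally symmetric. Hence there are a two-dimensional subspace $\Pi$ and $a_0\in\Pi^\perp$ such that the planar convex body $T_{a_0}$ has no center of symmetry, where $T_a=(T-a)\cap\Pi$.

By Theorem \ref{tent}, one has $\La(K,T_{a_0})\neq0$ for some polygon $K\subset\Pi$. In the plane $S_K$ is additive under Minkowski sums, and every convex polygon is a sum of triangles and segments. Segments contribute nothing to $\La$, since $\psi$ is odd. So there is a triangle $\Delta$ with $\La(\Delta,T_a)\neq0$ for $a=a_0$, and hence for all $a$ near $a_0$.

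The normals to the walls of $\Delta\times\Pi^\perp$ lie in $\Pi$. Therefore the component $a\in\Pi^\perp$ of the momentum is a first integral. The projection of $\vec n(p)$ to $\Pi$ is an exterior normal to $T_a$. So on each level of the integral the billiard, modulo translations, is the $T_a$-billiard in $\Delta$. The Liouville measure is the integral over $a$ of the planar Liouville measures. Entropy is the average of the entropies of the invariant levels, so (\ref{hbound}) gives
$$h_\mu\geq\frac{\int|\La(\Delta,T_a)|\,da}{\int m(\Delta,T_a)\,da}>0.$$
Corollary \ref{cprism} is proved.

\begin{thebibliography}{99}

\bibitem{apr} Aitchison, P.W.; Petty, C.M.; Rogers, C.A. {\it A convex body with a false centre is an ellipsoid.} Mathematika \textbf{18} (1971), 50--59.

\bibitem{am} Alves, M.R.R.; Meiwes, M. {\it Polytopes and $C^0$-Riemannian metrics with positive $h_{\rm top}$.} Preprint arXiv:2602.08521.

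\bibitem{art} Arnold, M.; Tabachnikov, S. {\it Remarks on Joachimsthal integral and Poritsky property.} Arnold Math. J. \textbf{7} (2021), 483--491.

\bibitem{ako} Artstein-Avidan, S.; Karasev, R.; Ostrover, Y. {\it From symplectic measurements to the Mahler conjecture.} Duke Math. J. \textbf{163} (2014), 2003--2022.

\bibitem{ao} Artstein-Avidan, S.; Ostrover, Y. {\it Bounds for Minkowski billiard trajectories in convex bodies.} Int. Math. Res. Not. (2014), No. 1, 165--193.

\bibitem{bar} Barinov, R.V. {\it On the finiteness of reflections in Minkowski billiards in a polyhedral angle.} Preprint arXiv:2611.37572.

\bibitem{bed} B\'edaride, N. {\it Entropy of polyhedral billiard.} Discrete Contin. Dyn. Syst. \textbf{19} (2007), 89--102.

\bibitem{gl} Glutsyuk, A. {\it On Hamiltonian projective billiards on boundaries of products of convex bodies.} Preprint arXiv:2405.13258.

\bibitem{gm} Glutsyuk, A.; Matveev, V.S. {\it If a Minkowski billiard is projective, it is the standard billiard.} Preprint arXiv:2407.20159.

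\bibitem{gh} Gutkin, E.; Haydn, N. {\it Topological entropy of polygon exchange transformations and polygonal billiards.} Ergodic Theory Dynam. Systems \textbf{17} (1997), 849--867.

\bibitem{gt} Gutkin, E.; Tabachnikov, S. {\it Billiards in Finsler and Minkowski geometries.} J. Geom. Phys. \textbf{40} (2002), 277--301.

\bibitem{hko} Haim-Kislev, P.; Ostrover, Y. {\it A counterexample to Viterbo's conjecture.} Preprint arXiv:2405.16513.

\bibitem{hmm} Hubicska, B.; Matveev, V.S.; Muzsnay, Z. {\it Almost all Finsler metrics have infinite dimensional holonomy group.} Preprint arXiv:2007.12396.

\bibitem{kat} Katok, A. {\it The growth rate for the number of singular and periodic orbits for a polygonal billiard.} Comm. Math. Phys. \textbf{111} (1987), 151--160.

\bibitem{kh} Katok, A.; Hasselblatt, B. {\it Introduction to the Modern Theory of Dynamical Systems.} Cambridge Univ. Press, 1995.

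\bibitem{ns} Nomizu, K.; Sasaki, T. {\it Affine Differential Geometry.} Cambridge Univ. Press, 1994.

\bibitem{olv} Olver, P.J. {\it Equivalence, Invariants, and Symmetry.} Cambridge Univ. Press, 1995.

\bibitem{os} Ostrovski, G.; van Strien, S. {\it Piecewise linear Hamiltonian flows associated to zero-sum games: transition combinatorics and questions on ergodicity.} Regul. Chaotic Dyn. \textbf{16} (2011), 128--153.

\bibitem{sch} Schneider, R. {\it Convex Bodies: The Brunn--Minkowski Theory.} Second edition, Cambridge Univ. Press, 2014.

\bibitem{sus} Sussmann, H.J. {\it Orbits of families of vector fields and integrability of distributions.} Trans. Amer. Math. Soc. \textbf{180} (1973), 171--188.

\end{thebibliography}
\end{document}
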